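\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.25cm,right=3.25cm]{geometry}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Internal congruences for $PDO(n)$]{A short proof of the Chern--Sellers internal congruences for partitions into odd parts with designated summands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Andrews, Lewis, and Lovejoy introduced the function $PDO(n)$, which counts the partitions of $n$ into odd parts with designated summands. By a computer-aided argument on the modular curve $X_0(6)$, Chern and Sellers showed that \textit{for all $k\ge 1$ and all $n\ge 0$},
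$$PDO(2^{2k+3}n)\equiv PDO(2^{2k+1}n)\pmod{2^{2k+3}}.$$
We deduce this family from three classical $2$-dissections, using only short hand calculations. The main step is to exhibit one module of $q$-series which the square of the unitizing operator maps into four times itself. The same calculations show that the modulus is best possible for every $k\ge 2$. We also correct the case $k=0$, which is included in the original statement but holds only modulo $4$.
\end{abstract}

\maketitle

\section{Introduction}

Partitions with designated summands go back to a 2002 paper of Andrews, Lewis, and Lovejoy \cite{ALL}. Such an object is a partition in which, for every size that occurs, one part of that size carries a mark. The number of ways to mark a partition is thus the product of its multiplicities. We write $PDO(n)$ for the number of these objects of size $n$ having only odd parts. For instance, $PDO(2)=2$. The partitions of $8$ into odd parts, with multiplicities written as exponents, are
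$$(7,1),\quad (5,3),\quad (5,1^3),\quad (3^2,1^2),\quad (3,1^5),\quad (1^8),$$
so that $PDO(8)=1+1+3+4+5+8=22$. With $E_r:=\prod_{n\ge1}(1-q^{rn})$, the generating function is \cite[eq.~(1.6)]{ALL}
\begin{equation*}
	\delta=\delta(q):=\sum_{n=0}^\infty PDO(n)q^n=\frac{E_4E_6^2}{E_1E_3E_{12}}.
\end{equation*}

Congruences for $PDO(n)$ to small moduli can be found in \cite{ALL,BO,HBN,Her}. While settling conjectures from \cite{Her}, Sellers \cite{Sel} obtained the internal congruences
\begin{align*}
	PDO(4n)&\equiv PDO(n)\pmod 4,\\
	PDO(16n)&\equiv PDO(4n)\pmod 8.
\end{align*}
Chern and Sellers \cite{CS} then found an infinite family of this kind. Our purpose is to give a short proof of their result.

\begin{theorem}\label{th:main}
	For all $k\ge1$ and all $n\ge0$,
	\begin{equation}\label{eq:main}
		PDO(2^{2k+3}n)\equiv PDO(2^{2k+1}n)\pmod{2^{2k+3}}.
	\end{equation}
	For $k=0$, the two sides are congruent modulo $4$ for all $n$, and modulo $16$ for even $n$.
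\end{theorem}

In \cite{CS}, the congruence \eqref{eq:main} is stated for $k\ge0$, although the argument given there treats $k\ge1$. The case $k=0$ is false as stated, because $PDO(8)-PDO(2)=20$ is not a multiple of $8$. Theorem~\ref{th:main} therefore covers every $k$ for which \eqref{eq:main} is true. The corollary drawn in \cite{CS} is unaffected, as we see by restricting Theorem~\ref{th:main} to even $n$.

\begin{corollary}\label{cor:main}
	For all $k\ge0$ and all $n\ge0$,
	\begin{equation}\label{eq:cor}
		PDO(2^{2k+4}n)\equiv PDO(2^{2k+2}n)\pmod{2^{2k+3}}.
	\end{equation}
\end{corollary}

Chern and Sellers also showed that the modulus can be doubled when $k=1$. Our method recovers this fact and shows that it never happens again.

\begin{theorem}\label{th:sharp}
	For $k=1$, the congruences \eqref{eq:main} and \eqref{eq:cor} hold modulo $64$. For each $k\ge2$, both fail modulo $2^{2k+4}$ at $n=1$.
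\end{theorem}

The proofs use the auxiliary functions
\begin{equation*}
	w=w(q):=\frac{E_2^3E_3}{E_1^3E_6},\qquad s:=2w^3,\qquad h:=w^4-w,\qquad g:=2\delta^4(\delta^4-w),
\end{equation*}
all of which lie in $\Z[[q]]$, and the unitizing operator of degree two,
\begin{equation*}
	U\Big(\sum_n a_nq^n\Big):=\sum_n a_{2n}q^n.
\end{equation*}
The series to be studied are
\begin{equation*}
	\Delta_k:=U^{2k+3}(\delta)-U^{2k+1}(\delta)=\sum_{n=0}^\infty\big(PDO(2^{2k+3}n)-PDO(2^{2k+1}n)\big)q^n.
\end{equation*}

The paper is arranged as follows. In Sect.~\ref{sec:mod} we show that $\delta$ and $w$ satisfy quadratic equations of the same shape, and we deduce that
\begin{equation*}
	\Delta_1=32sg+8U^2(g),\qquad g=\frac{swh}{1+4s}.
\end{equation*}
In Sect.~\ref{sec:U} we prove that $U^2$ maps $wh\,\Z[s]$ into $4wh\,\Z[s]$. These two facts yield Theorems \ref{th:main} and \ref{th:sharp} in Sect.~\ref{sec:Delta}. In Sect.~\ref{sec:conclusion} we compare the argument with earlier work.

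\section{Modular equations}\label{sec:mod}

Apart from the product formula for $\delta$, the only results we quote are three classical $2$-dissections:
\begin{align}
	\delta(q)&=\delta(q^2)^2+q\,\frac{E_4^6E_{24}^2}{E_2^4E_8^2E_{12}^2},\label{eq:dis-delta}\\
	\frac{E_1^3}{E_3}&=\frac{E_4^3}{E_{12}}-3q\,\frac{E_2^2E_{12}^3}{E_4E_6^2},\label{eq:dis-b}\\
	\frac{E_3^3}{E_1}&=\frac{E_4^3E_6^2}{E_2^2E_{12}}+q\,\frac{E_{12}^3}{E_4}.\label{eq:dis-c}
\end{align}
The first is \cite[Theorem 21]{ALL}. For the other two, see Hirschhorn, Garvan, and Borwein \cite{HGB} or \cite[Chapter 22]{Hir}.

\subsection{Modular relations for \texorpdfstring{$\delta$ and $w$}{delta and w}}

\begin{lemma}\label{le:quad}
	For both $f=\delta$ and $f=w$, we have
	\begin{equation}\label{eq:trace-norm}
		U(f)=f^2\qquad\text{and}\qquad f(q)f(-q)=w(q^2).
	\end{equation}
	Furthermore,
	\begin{equation}\label{eq:bridge}
		(1+4s)g=swh.
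	\end{equation}
\end{lemma}

\begin{proof}
	The substitution $q\mapsto-q$ fixes $E_r$ for even $r$, and sends $E_r$ to $E_{2r}^3/(E_rE_{4r})$ for odd $r$. For either choice of $f$, this gives
	\begin{equation*}
		f(q)f(-q)=\frac{E_4^3E_6}{E_2^3E_{12}}=w(q^2)=:W.
	\end{equation*}
	With $Y:=qE_{12}^3/(E_2E_4E_6)$, the dissections \eqref{eq:dis-b} and \eqref{eq:dis-c} read
	\begin{equation}\label{eq:WY}
		\frac1w=W-3Y,\qquad \frac{E_3^3}{E_1E_2E_6}=W+Y.
	\end{equation}
	Since $Y$ is an odd function of $q$, we get
	\begin{equation}\label{eq:dis-w}
		w=\frac{W}{w(-q)}=W(W+3Y)=w(q^2)^2+3q\,\frac{E_4^2E_{12}^2}{E_2^4}.
	\end{equation}
	Now $U(f)=f^2$ follows from \eqref{eq:dis-delta} and \eqref{eq:dis-w}.

	Both of these dissections have the form $f(q)=f(q^2)^2+q\,v(q^2)$. Multiplying by $f(-q)$ and replacing $q^2$ by $q$ gives $f^4-w=q\,v(q)^2$. Hence
	\begin{equation}\label{eq:products}
		g=2q\,\frac{E_2^{12}E_6^4}{E_1^{12}E_3^4},\qquad swh=2w^4(w^4-w)=18q\,\frac{E_2^{16}E_3^4}{E_1^{20}}.
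	\end{equation}
	On the other hand, $w(q)$ and $w(-q)$ have sum $2W^2$ and product $W$, so $w^2=2W^2w-W$. Combining this with \eqref{eq:WY}, we obtain
	\begin{equation*}
		1+4s=1+8w(2W^2w-W)=(4wW-1)^2=9w^2(W+Y)^2=9\,\frac{E_2^4E_3^8}{E_1^8E_6^4}.
	\end{equation*}
	By \eqref{eq:products}, the last expression is $swh/g$.
\end{proof}

\subsection{Recurrences}

If a series $\alpha$ satisfies $U(\alpha)=A$ and $\alpha(q)\alpha(-q)=B(q^2)$, then $\alpha^2=2A(q^2)\alpha-B(q^2)$. Therefore
\begin{equation*}
	U(\alpha^2F)=2A\,U(\alpha F)-B\,U(F)
\end{equation*}
for every series $F$. For $f\in\{\delta,w\}$, Lemma~\ref{le:quad} turns this into
\begin{equation}\label{eq:rec-f}
	U(f^2F)=2f^2\,U(fF)-w\,U(F).
\end{equation}
Starting from $U(1)=1$ and $U(f)=f^2$, we find that
\begin{equation}\label{eq:powers}
	\begin{gathered}
		U(f^2)=2f^4-w,\qquad U(f^3)=4f^6-3wf^2,\\
		U(f^4)=8f^4(f^4-w)+w^2.
	\end{gathered}
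\end{equation}
In particular, $U(s)=2s^2-3s$. Since also $s(q)s(-q)=4w(q^2)^3=2s(q^2)$, the choice $\alpha=s$ gives
\begin{equation}\label{eq:rec-s}
	U(s^2F)=(4s^2-6s)\,U(sF)-2s\,U(F).
\end{equation}
Both coefficients in \eqref{eq:rec-s} lie in $2\Z[s]$. This is the reason for the factor $2$ in the definition of $s$.

\subsection{Initial cases}

\begin{lemma}\label{le:Delta}
	We have
	\begin{align}
		\Delta_0&=w^2-\delta^2+8g,\label{eq:Delta0}\\
		\Delta_1&=32sg+8U^2(g).\label{eq:Delta1}
	\end{align}
\end{lemma}

\begin{proof}
	For $f\in\{\delta,w\}$, it follows from \eqref{eq:trace-norm} and \eqref{eq:powers} that
	\begin{equation*}
		U^3(f)=U^2(f^2)=U(2f^4-w)=w^2+16f^4(f^4-w).
	\end{equation*}
	Taking $f=\delta$ gives $U^3(\delta)=w^2+8g$, and hence \eqref{eq:Delta0}. Taking $f=w$ and using \eqref{eq:bridge} gives $U^2(w^2)-w^2=8swh=8(1+4s)g$. Thus
	\begin{equation*}
		\Delta_1=U^2(w^2+8g)-(w^2+8g)=8(1+4s)g+8U^2(g)-8g,
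	\end{equation*}
	which is \eqref{eq:Delta1}.
\end{proof}

\begin{lemma}\label{le:initial}
	We have
	\begin{align}
		U(h)&=4s\,wh, & U(sh)&=2(8s^3-12s^2+1)\,wh,\label{eq:init-h}\\
		U(wh)&=(4s^2-2s-1)\,h, & U(swh)&=4s(4s^3-8s^2+2s+1)\,h.\label{eq:init-wh}
	\end{align}
\end{lemma}

\begin{proof}
	Write $U(w^jh)=t_jh$. By \eqref{eq:powers},
	\begin{equation*}
		U(w^3-1)=(4w^3+1)(w^3-1),\qquad U(w^4-w)=8w^4(w^4-w),
	\end{equation*}
	so $t_{-1}=(2s+1)/w$ and $t_0=4sw$. By \eqref{eq:rec-f}, $t_{j+2}=2w^2t_{j+1}-wt_j$, whence
	\begin{align*}
		t_1&=4s^2-2s-1, & t_2&=2w^2(4s^2-4s-1),\\
		t_3&=w(8s^3-12s^2+1), & t_4&=2s(4s^3-8s^2+2s+1).
	\end{align*}
	The four required series are $t_0h$, $2t_3h$, $t_1h$ and $2t_4h$.
\end{proof}

\section{\texorpdfstring{$2$-Adic analysis for $U$}{2-Adic analysis for U}}\label{sec:U}

Put $R:=\Z[s]$ and $M:=whR$. Both are subsets of $\Z[[q]]$.

\begin{theorem}\label{th:contract}
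	We have $U(hR)\subseteq 2M$ and $U^2(M)\subseteq 4M$.
\end{theorem}

\begin{proof}
	By \eqref{eq:rec-s} and induction on $j$, an $R$-module containing $U(F)$ and $U(sF)$ contains $U(s^jF)$ for all $j\ge0$. Hence \eqref{eq:init-h} gives $U(hR)\subseteq2M$, and \eqref{eq:init-wh} gives $U(M)\subseteq hR$.

	As the coefficients in \eqref{eq:rec-s} lie in $2R$, it follows that $U(s^jwh)\in2hR$ for $j\ge2$. By \eqref{eq:init-wh}, the same is true for $j=1$, while $U(wh)\in-h+2hR$. Therefore
	\begin{equation*}
		U(M)\subseteq\Z h+2hR.
	\end{equation*}
	Finally, $U(h)=4swh\in4M$ and $U(2hR)\subseteq4M$.
\end{proof}

Consequently, $T:=\frac14U^2$ is a $\Z$-linear map from $M$ to itself.

\section{\texorpdfstring{$2$-Adic analysis for $\Delta$}{2-Adic analysis for Delta}}\label{sec:Delta}

Congruences between series modulo an integer are understood coefficientwise, so they are preserved by $U$.

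\subsection{The congruences}

\begin{proof}[Proof of Theorem \ref{th:main}]
	Let $k\ge1$. Multiplying \eqref{eq:bridge} by $\sum_{j=0}^{k+1}(-4s)^j$, we see that
	\begin{equation*}
		g\equiv G\pmod{2^{2k+4}},\qquad\text{where}\quad G:=swh\sum_{j=0}^{k+1}(-4s)^j\in M.
	\end{equation*}
	Applying $U^{2k-2}$ to \eqref{eq:Delta1} now gives
	\begin{equation}\label{eq:final}
		\begin{aligned}
			\Delta_k&=32\,U^{2k-2}(sg)+8\,U^{2k}(g)\\
			&\equiv2^{2k+3}\big(T^{k-1}(sG)+T^k(G)\big)\pmod{2^{2k+4}}.
		\end{aligned}
	\end{equation}
	The series $T^{k-1}(sG)+T^k(G)$ lies in $M\subseteq\Z[[q]]$. This proves \eqref{eq:main}.

	It remains to treat $k=0$. Since $E_{2r}\equiv E_r^2\pmod2$, both $w$ and $\delta$ are congruent to $E_1^3/E_3$ modulo $2$. Hence $w^2\equiv\delta^2\pmod4$ and $w^4\equiv\delta^4\pmod8$. By \eqref{eq:Delta0}, we have $\Delta_0\equiv0\pmod4$. As $g$ has even coefficients, \eqref{eq:Delta0} and \eqref{eq:powers} also give
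	\begin{equation*}
		U(\Delta_0)\equiv U(w^2)-U(\delta^2)=2(w^4-\delta^4)\equiv0\pmod{16}.\qedhere
	\end{equation*}
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
	By \eqref{eq:init-wh} and \eqref{eq:rec-s},
	\begin{equation*}
		U(wh)\equiv-h-2sh,\qquad U(swh)\equiv0,\qquad U(s^2wh)\equiv2sh\pmod{4hR}.
	\end{equation*}
	We apply $U$ once more, using \eqref{eq:init-h} and the inclusion $U(4hR)\subseteq8M$ from Theorem~\ref{th:contract}. After division by $4$, this gives
	\begin{equation*}
		T(wh)\equiv wh+swh,\qquad T(swh)\equiv0,\qquad T(s^2wh)\equiv wh\pmod{2M}.
	\end{equation*}
	Since $G\equiv swh$ and $sG\equiv s^2wh\pmod{2M}$, it follows that modulo $2M$,
	\begin{equation*}
		T^{k-1}(sG)+T^k(G)\equiv
		\begin{cases}
			s^2wh, & \text{if $k=1$},\\
			wh, & \text{if $k=2$},\\
			wh+swh, & \text{if $k\ge3$}.
		\end{cases}
	\end{equation*}
	All coefficients of the $q$-series $s$ are even. Thus \eqref{eq:final} shows that $\Delta_1\equiv0\pmod{64}$, and that
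	\begin{equation*}
		\Delta_k\equiv2^{2k+3}wh\pmod{2^{2k+4}}\qquad(k\ge2).
	\end{equation*}
	The coefficients of $q$ and $q^2$ in $wh=9q+99q^2+\cdots$ are odd, and they correspond to $n=1$ in \eqref{eq:main} and \eqref{eq:cor}, respectively.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with two comments. The first concerns the proof in \cite{CS}, which is the only earlier proof of \eqref{eq:main} that we know. There, $U^m(\delta)$ is turned into a polynomial in a Hauptmodul on $X_0(6)$ by a multiplier that changes with $m$. This calls for computer-verified modular identities, valuation tables for a two-parameter family of polynomials, and an induction that starts from a polynomial with $43$ terms. Chern and Sellers single out the changing multipliers as the distinctive feature of their analysis. The argument above shows that they can be avoided. In the variable $w$, the fixed factors $wh$ and $h$ simply alternate under $U$, and the coefficient estimates reduce to the four evaluations in Lemma~\ref{le:initial}.

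The second comment concerns the sources of our tools. Turning a modular equation into a recurrence for $U$ is the classical method of Watson \cite{Wat}, and the quadratic form of it used here also appears in \cite{CS}. The property $U(f)=f^2$ is called $2$-convolutivity by Chern, Eichhorn, Fu, and Sellers, whose examples include both $\delta$ and $w$ \cite[Theorems 3.4 and 3.6]{CEFS}. The equation $w^2=2W^2w-W$ says that $-w$ satisfies the same modular equation of degree two as Ramanujan's cubic continued fraction; see Chan \cite{Chan}. Writing a difference of generating functions as a fixed factor times a polynomial is an established route to internal congruences; a recent instance is due to Saikia, Talukdar, and Tang \cite{STT}. Lastly, admitting a denominator such as $1+4s$ is in the spirit of Smoot's localization method \cite{Smo}, although a geometric series suffices here. What we add is the passage from $\delta$ to $w$ through \eqref{eq:bridge} and \eqref{eq:Delta1}, together with the choice of the module $M$.

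\begin{thebibliography}{99}

\bibitem{ALL}
G. E. Andrews, R. P. Lewis, and J. Lovejoy, Partitions with designated summands, \textit{Acta Arith.} \textbf{105} (2002), 51--66.

\bibitem{BO}
N. D. Baruah and K. K. Ojah, Partitions with designated summands in which all parts are odd, \textit{Integers} \textbf{15} (2015), Paper A9.

\bibitem{Chan}
H. H. Chan, On Ramanujan's cubic continued fraction, \textit{Acta Arith.} \textbf{73} (1995), 343--355.

\bibitem{CEFS}
S. Chern, D. Eichhorn, S. Fu, and J. A. Sellers, Convolutive sequences, I: Through the lens of integer partition functions, arXiv:2507.10965.

\bibitem{CS}
S. Chern and J. A. Sellers, An infinite family of internal congruences modulo powers of $2$ for partitions into odd parts with designated summands, \textit{Acta Arith.} \textbf{215} (2024), 43--64. Our description of the proof follows the preprint arXiv:2308.04348.

\bibitem{HBN}
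B. Hemanthkumar, H. S. Sumanth Bharadwaj, and M. S. Mahadeva Naika, Congruences modulo small powers of $2$ and $3$ for partitions into odd designated summands, \textit{J. Integer Seq.} \textbf{20} (2017), Article 17.4.3.

\bibitem{Her}
D. Herden, M. R. Sepanski, J. Stanfill, C. C. Hammon, J. Henningsen, H. Ickes, and I. Ruiz, Partitions with designated summands not divisible by $2^\ell$, $2$, and $3^\ell$ modulo $2$, $4$, and $3$, \textit{Integers} \textbf{23} (2023), Paper A43.

\bibitem{Hir}
M. D. Hirschhorn, \textit{The Power of $q$: A Personal Journey}, Developments in Mathematics, vol.~49, Springer, 2017.

\bibitem{HGB}
M. Hirschhorn, F. Garvan, and J. Borwein, Cubic analogues of the Jacobian theta function $\theta(z,q)$, \textit{Canad. J. Math.} \textbf{45} (1993), 673--694.

\bibitem{STT}
M. P. Saikia, P. Talukdar, and D. Tang, Internal congruences modulo powers of $2$ for $k$-colored overpartitions into odd parts, arXiv:2609.11806.

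\bibitem{Sel}
J. A. Sellers, New infinite families of congruences modulo powers of $2$ for $2$-regular partitions with designated summands, arXiv:2306.15130.

\bibitem{Smo}
N. A. Smoot, A single-variable proof of the omega SPT congruence family over powers of $5$, \textit{Ramanujan J.} \textbf{62} (2023), 1--45.

\bibitem{Wat}
G. N. Watson, Ramanujans Vermutung \"uber Zerf\"allungsanzahlen, \textit{J. Reine Angew. Math.} \textbf{179} (1938), 97--128.

\end{thebibliography}

\end{document}
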